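\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Bessel exit times from two convolution equations]
{Exit time densities of the Bessel process\\ from two convolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Serafin's sharp two-sided estimates for the densities
of the exit times of a Bessel process from $[0,1)$ and $(0,1)$, for all
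indices, starting points and times. If $q$ is the density of the hitting time
of $1$, then both $tq(t)$ and the free transition density are convolutions of
$q$ with explicit positive kernels, and it suffices to compare these kernels.
No estimate of the Fourier--Bessel heat kernel is assumed. The same comparison
gives the small time asymptotics of $q$ with a relative error $O(t)$ that is
uniform in the starting point.
\end{abstract}

\maketitle

\section{Introduction}

The distance from the origin of a Brownian motion in $\R^n$ is a Bessel process
of index $\mu=n/2-1$. Exit times of Bessel processes therefore include one of
the basic examples in probability, the time at which Brownian motion leaves a
ball. Their Laplace transforms are classical \cite{K78}, but sharp bounds on
their densities came much later. For a process started above the target level
see \cite{BMR,U}. For a process started below it, estimates and asymptotics
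were obtained by Serafin \cite{S}, and the estimates were extended in \cite{MS}
to the joint law of the time and place of exit from a ball.

Let $R$ be the Bessel process and $T_a$ its hitting time of $a$. For an index
$\mu>-1$, with reflection at zero if $\mu<0$, put
$$q_1^{(\mu)}(t,x)\,dt=\p^x(T_1\in dt),\qquad x\in[0,1).$$
When the process is killed at zero, we write its index as $-\mu$ with $\mu>0$,
and put
$$q_{0,1}^{(-\mu)}(t,x,y)\,dt
=\p^x\big(T_0\wedge T_1\in dt,\ R(T_0\wedge T_1)=y\big),
\qquad x\in(0,1),\ y\in\{0,1\}.$$
In terms of the positive zeros $j_{\mu,1}<j_{\mu,2}<\dots$ of $J_\mu$, Kent's
expansion \cite{K80} reads
\begin{equation}\label{eq:kent}
q_1^{(\mu)}(t,x)=x^{-\mu}\sum_{n=1}^\infty
\frac{j_{\mu,n}J_\mu(j_{\mu,n}x)}{J_{\mu+1}(j_{\mu,n})}\,e^{-j_{\mu,n}^2t/2}.
\end{equation}
Its terms almost cancel for small $t$, and this is the difficulty of the
problem.

Serafin writes the exit densities as boundary derivatives of the transition
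density of the killed process, the Fourier--Bessel heat kernel. He then applies
the sharp bounds for that kernel due to Ma{\l}ecki, Serafin and Zorawik
\cite{MSZ}, where most of the work is done. Those bounds are proved region by
region, by a change of measure, estimates for Brownian motion in an interval,
chaining and an approximate reflection principle. They can also be transferred
from the sharp bounds for the Jacobi heat kernel, which are themselves a
substantial theorem; see \cite{NR,NSS,NPS}.

We prove the estimates of \cite[Theorem 3.3]{S} in full, as Theorem
\ref{thm:main} below, without any of these tools. With $q=q_1^{(\mu)}$ and $p$
the free transition density, the idea is to put side by side the equations
$$t\,q(t,x)=\int_0^tq(s,x)\,k(t-s,x)\,ds,\qquad
p(t,x,1)=\int_0^tq(s,x)\,p(t-s,1,1)\,ds.$$
Here $k$ is a series over the zeros $j_{\mu,n}$ which, unlike \eqref{eq:kent},
has positive terms. The fact that $j_{\mu,n}$ is of order $n$ is enough to show
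that $k(t,x)$ is comparable to $(1-x)p(t,1,1)$ for $t\leq1$. As $q\geq0$, it
follows that $tq(t,x)$ is comparable to $(1-x)p(t,x,1)$. Large times and the
exit through zero are easy consequences.

Both equations are classical. The second is the first passage equation of
Fortet \cite{F}. The first is Steutel's equation for an infinitely divisible
density \cite{SvH}, and $k(t,x)/t$ is the L\'evy density of $T_1$, whose
spectral form goes back to Kent \cite{K80,K82}. What we have not found in the
literature is their comparison. Its outcome is an approximate form of Kendall's
identity for spectrally negative L\'evy processes; another version of that
identity for diffusions is given in \cite{BD}. The work closest to ours in
technique is that of Chiarini and Powell \cite{CP} on barrier probabilities for
Bessel bridges. They expand Kent's decomposition of $T_1$ into independent
summands for a starting point near the barrier, and they meet the same Riemann
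sum \eqref{eq:G} as we do. Other borrowed ideas are credited where they occur.

Section 2 lists the classical facts that we use. Section 3 contains the whole
proof of the estimates. Section 4, which is not needed for them, recovers the
asymptotics of \cite[Theorem 4.2]{S}, with two corrections. All references to
statements of \cite{S} are to its arXiv version of May 2015.

\section{Preliminaries}

\subsection{Notation}
All constants depend on $\mu$ only. We write $f\lesssim g$ for $f\leq Cg$,
$f\approx g$ for $f\lesssim g\lesssim f$, and $f=O(g)$ for $|f|\lesssim g$, each
time on the whole indicated range. Unless another index is displayed, all
objects refer to a fixed index $\mu>-1$. In particular $j_n=j_{\mu,n}$ and
$q=q_1^{(\mu)}$. We put $f*g(t)=\int_0^tf(s)g(t-s)\,ds$. If $f$ and $g$ are
continuous on $(0,\infty)$ and integrable near $0$, then so is $f*g$, as one
sees by splitting the integral at $t/2$.

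\subsection{Bessel functions}
We use the product formula and two standard asymptotic formulae
\cite[\S\S15.41, 15.53, 7.23]{W}:
\begin{align}
\Phi(z)&:=\Gamma(\mu+1)\Big(\frac z2\Big)^{-\mu}I_\mu(z)
=\prod_{n=1}^\infty\Big(1+\frac{z^2}{j_n^2}\Big),\label{eq:prod}\\
j_n&=\pi\Big(n+\frac\mu2-\frac14\Big)+O\Big(\frac1n\Big),\qquad n\geq1,
\label{eq:zeros}\\
I_\mu(z)&=\frac{e^z}{\sqrt{2\pi z}}\Big(1+O\Big(\frac1z\Big)\Big),
\qquad z\geq1.\label{eq:I}
\end{align}
In particular $j_n\approx n$, and $\Phi(z)\approx e^z(1+z)^{-\mu-1/2}$ for
$z\geq0$. Only these rough forms of \eqref{eq:zeros} and \eqref{eq:I} enter
Section 3. By \eqref{eq:prod} we also have
\begin{equation}\label{eq:phi}
\varphi(x):=\Phi(ij_1x)
=(1-x^2)\prod_{n\geq2}\Big(1-\frac{j_1^2x^2}{j_n^2}\Big)\approx1-x,
\qquad x\in[0,1].
\end{equation}

\subsection{Bessel process}
General references for this subsection are \cite{BS,GY}. The generator of $R$
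is $\mathcal L=\frac12\partial_x^2+\frac{2\mu+1}{2x}\partial_x$. Its transition
density with respect to $2y^{2\mu+1}dy$ is
\begin{equation}\label{eq:p}
p(t,x,y)=\frac{e^{-(x^2+y^2)/2t}}{\Gamma(\mu+1)(2t)^{\mu+1}}\,
\Phi\Big(\frac{xy}t\Big)
\approx\frac{e^{-(x-y)^2/2t}}{\sqrt t\,(xy+t)^{\mu+1/2}},
\qquad x,y\geq0,\ t>0.
\end{equation}
For $x\in[0,1)$ the function $q(\cdot,x)$ is a probability density, continuous
on $(0,\infty)$, and \cite{K78,K80}
\begin{equation}\label{eq:laplace}
\int_0^\infty e^{-\lambda t}q(t,x)\,dt
=\frac{\Phi(x\sqrt{2\lambda})}{\Phi(\sqrt{2\lambda})},\qquad\lambda\geq0.
\end{equation}
The transition density $p_1$ of the process killed at $1$ is given by Hunt's
formula. We need it only at $y=0$, where it reads
\begin{equation}\label{eq:hunt}
p_1(t,x,0)=p(t,x,0)-\int_0^tq(s,x)\,p(t-s,1,0)\,ds.
\end{equation}
The function $\varphi$ is smooth in $x^2$, vanishes at $1$, and satisfies
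$\mathcal L\varphi=-\frac12j_1^2\varphi$ by Bessel's equation. Hence It\^o's
formula for $R^2$ and optional stopping give
\begin{equation}\label{eq:eigen}
\E^x\big[s<T_1;\varphi(R(s))\big]=e^{-j_1^2s/2}\varphi(x),
\qquad x\in[0,1),\ s\geq0.
\end{equation}

Now let $\mu>0$ and $x\in(0,1)$. Before $T_0$, the process of index $-\mu$ is
the Doob transform of the process of index $\mu$ by the function $x^{-2\mu}$.
Therefore
\begin{equation}\label{eq:exit1}
q_{0,1}^{(-\mu)}(t,x,1)=x^{2\mu}q(t,x).
\end{equation}
For the index $-\mu$, the time $T_0$ has the law of $x^2/(2\gamma)$, where
$\gamma$ is a standard gamma variable of shape $\mu$. Its density is thus
$2\mu x^{2\mu}p(t,x,0)$. By the strong Markov property and \eqref{eq:exit1},
the paths that visit $1$ before $0$ contribute
$\int_0^tx^{2\mu}q(s,x)\,2\mu\,p(t-s,1,0)\,ds$ to this density. Subtracting, we
get
\begin{equation}\label{eq:exit0}
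q_{0,1}^{(-\mu)}(t,x,0)=2\mu x^{2\mu}p_1(t,x,0).
\end{equation}

\section{Formulae and estimates}

For $t>0$ and $x\in[0,1)$ define
$$k(t,x)=\sum_{n=1}^\infty\Big(e^{-j_n^2t/2}-e^{-j_n^2t/(2x^2)}\Big),$$
where the second exponential is read as $0$ if $x=0$. All terms are positive.

\begin{thm}\label{thm:conv}
For $\mu>-1$, $x\in[0,1)$ and $t>0$,
\begin{align}
t\,q(t,x)&=\int_0^tq(s,x)\,k(t-s,x)\,ds,\label{eq:A}\\
p(t,x,y)&=\int_0^tq(s,x)\,p(t-s,1,y)\,ds,\qquad y\geq1.\label{eq:B}
\end{align}
\end{thm}

\begin{proof}
By \eqref{eq:laplace} and \eqref{eq:prod}, the Laplace transform of
$q(\cdot,x)$ is $Q(\lambda)=\prod_n\frac{j_n^2+2\lambda x^2}{j_n^2+2\lambda}$.
Logarithmic differentiation gives
$$-Q'(\lambda)
=Q(\lambda)\sum_{n=1}^\infty
\Big(\frac2{j_n^2+2\lambda}-\frac{2x^2}{j_n^2+2\lambda x^2}\Big)
=Q(\lambda)\int_0^\infty e^{-\lambda t}k(t,x)\,dt.$$
So the two sides of \eqref{eq:A} have the same Laplace transform. Both are
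continuous in $t>0$, hence they are equal.

The strong Markov property at $T_1$ gives \eqref{eq:B} for almost every $y>1$.
Both sides are continuous in $y\in[1,\infty)$. For the right side this follows
by dominated convergence, since $\sqrt u\,p(u,1,y)$ is bounded for $u\leq t$,
locally uniformly in $y\geq1$.
\end{proof}

\begin{lem}\label{lem:k}
We have $k(t,x)\approx(1-x)/\sqrt t$ for $0<t\leq1$ and $x\in[0,1)$.
\end{lem}

\begin{proof}
The $n$-th term of $k$ equals $\int_x^1j_n^2ty^{-3}e^{-j_n^2t/(2y^2)}dy$. With
$\psi(v)=v^2e^{-v^2/2}$ this gives
\begin{equation}\label{eq:G}
k(t,x)=\frac1{\sqrt t}\int_x^1G\Big(\frac{\sqrt t}y\Big)\,dy,
\qquad G(\eps)=\eps\sum_{n=1}^\infty\psi(\eps j_n).
\end{equation}
Since $\psi(v)\lesssim e^{-v}$ and $j_n\geq cn$ for some $c>0$, we have
$G(\eps)\lesssim\eps\sum_{n\geq1}e^{-c\eps n}\leq1/c$ for all $\eps>0$. This
proves the upper bound. If $\eps\leq2$, the interval $[2/\eps,4/\eps]$ contains
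at least $1/\eps$ integers $n$, and $\eps j_n\approx1$ for each of them. Thus
$G(\eps)\gtrsim1$ for $\eps\leq2$. The lower bound follows by integrating over
$y\geq(1+x)/2$ only.
\end{proof}

The next lemma is the usual comparison with the first eigenfunction. It reduces
everything to small times.

\begin{lem}\label{lem:large}
Let $f(t,x)$ be either $q(t,x)$ or $p_1(t,x,0)$, and let $a=a(\mu)>0$. If
$f(u,x)\approx1-x$ for $u\in[a/2,a]$ and $x\in[0,1)$, then
$$f(t,x)\approx(1-x)e^{-j_1^2t/2},\qquad t\geq a,\ x\in[0,1).$$
\end{lem}

\begin{proof}
Fix $x$ and $s\geq0$. By the Markov property, \eqref{eq:phi} and
\eqref{eq:eigen},
$$f(s+u,x)=\E^x\big[s<T_1;f(u,R(s))\big]
\approx\E^x\big[s<T_1;\varphi(R(s))\big]\approx(1-x)e^{-j_1^2s/2}$$
for almost every $u\in[a/2,a]$. The left side is continuous in $u$, so the
estimate holds for $u=a$.
\end{proof}

We can now prove the main result, which is \cite[Theorem 3.3]{S}.

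\begin{thm}\label{thm:main}
Let $t>0$. For $\mu>-1$ and $x\in[0,1)$,
\begin{equation}\label{eq:main1}
q_1^{(\mu)}(t,x)\approx\frac{(1-x)(1+t)^{\mu+2}}{(x+t)^{\mu+1/2}\,t^{3/2}}
\exp\Big(-\frac{(1-x)^2}{2t}-\frac12j_{\mu,1}^2t\Big).
\end{equation}
For $\mu>0$ and $x\in(0,1)$,
\begin{align}
q_{0,1}^{(-\mu)}(t,x,1)&\approx
\frac{x^{2\mu}(1-x)(1+t)^{\mu+2}}{(x+t)^{\mu+1/2}\,t^{3/2}}
\exp\Big(-\frac{(1-x)^2}{2t}-\frac12j_{\mu,1}^2t\Big),\label{eq:main2}\\
q_{0,1}^{(-\mu)}(t,x,0)&\approx
\frac{x^{2\mu}(1-x)(1+t)^{\mu+2}}{(1-x+t)\,t^{\mu+1}}
\exp\Big(-\frac{x^2}{2t}-\frac12j_{\mu,1}^2t\Big).\label{eq:main3}
\end{align}
\end{thm}

\begin{proof}
\emph{Exit through $1$.} By Lemma \ref{lem:k} and \eqref{eq:p},
$k(u,x)\approx(1-x)\,p(u,1,1)$ for $u\leq1$. Inserting this in \eqref{eq:A} and
using \eqref{eq:B} with $y=1$, we obtain
\begin{equation}\label{eq:kendall}
t\,q(t,x)\approx(1-x)\,p(t,x,1),\qquad t\leq1.
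\end{equation}
In view of \eqref{eq:p}, this is \eqref{eq:main1} for $t\leq1$. For $t\geq1$
the right side of \eqref{eq:main1} is comparable to $(1-x)e^{-j_1^2t/2}$, so
Lemma \ref{lem:large} with $a=1$ completes the proof of \eqref{eq:main1}. Then
\eqref{eq:exit1} gives \eqref{eq:main2}.

\smallskip
\emph{Exit through $0$.} Let $\mu>0$ and $t_0=1/(2\mu+2)<1/2$. It suffices to
show that
\begin{equation}\label{eq:p1}
p_1(t,x,0)\approx\Big(1\wedge\frac{1-x}t\Big)\,p(t,x,0),
\qquad t\leq t_0,\ x\in[0,1).
\end{equation}
Indeed, by \eqref{eq:exit0} this gives \eqref{eq:main3} for $t\leq t_0$, and
Lemma \ref{lem:large} with $a=t_0$ then gives it for $t\geq t_0$.

Put $h(u)=p(u,1,0)=c_\mu u^{-\mu-1}e^{-1/2u}$ for $u>0$, and $h(u)=0$ for
$u\leq0$. This function is nondecreasing on $(-\infty,t_0]$. Let $t\leq t_0$.
If $0<s\leq t^2$, then $t-s\geq t/2$, and so
$h(t-s)/h(t)\geq e^{-s/(2t(t-s))}\geq1-s/t^2$. Therefore
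\begin{equation}\label{eq:h}
0\leq h(t)-h(t-s)\leq\Big(1\wedge\frac s{t^2}\Big)h(t)
\leq\Big(1\wedge\frac s{t^2}\Big)p(t,x,0),\qquad s>0.
\end{equation}
Since $q(\cdot,x)$ has total mass one, \eqref{eq:hunt} can be written as
$$p_1(t,x,0)=\big[p(t,x,0)-h(t)\big]
+\int_0^\infty\big[h(t)-h(t-s)\big]\,q(s,x)\,ds.$$
The first term equals $(1-e^{-(1-x^2)/2t})\,p(t,x,0)$, which is comparable to
the right side of \eqref{eq:p1}. By \eqref{eq:h}, the integral lies between $0$
and $p(t,x,0)$. This proves \eqref{eq:p1}, except for the upper bound when
$1-x<t$. In that case $x>1/2$, so \eqref{eq:main1} gives
$q(s,x)\lesssim(1-x)s^{-3/2}$ for all $s>0$. By \eqref{eq:h}, the integral is
then at most a constant times
\begin{equation*}
(1-x)\,p(t,x,0)\int_0^\infty\Big(1\wedge\frac s{t^2}\Big)\frac{ds}{s^{3/2}}
=\frac{4(1-x)}t\,p(t,x,0).\qedhere
\end{equation*}
\end{proof}

\begin{rem*}
The two ingredients of \eqref{eq:h} have precedents. Monotonicity of the
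integrand in Hunt's formula is used in \cite{MSZ}, and a linear bound on it is
combined with a tail bound for $T_1$ in \cite[Section 3]{CP}.
\end{rem*}

The choice $\mu=n/2-1$ in \eqref{eq:main1} gives \cite[Corollary 3.4]{S}.

\begin{cor}
For Brownian motion in $\R^n$ started at $x$, $|x|<1$, the density $q^n(t,x)$
of the exit time from the unit ball satisfies
$$q^n(t,x)\approx\frac{(1-|x|)(1+t)^{n/2+1}}{(|x|+t)^{(n-1)/2}\,t^{3/2}}
\exp\Big(-\frac{(1-|x|)^2}{2t}-\frac12j_{n/2-1,1}^2t\Big),\qquad t>0.$$
\end{cor}

\section{Asymptotics}

To turn \eqref{eq:kendall} into an asymptotic formula we need the limit of the
Riemann sum $G$ in \eqref{eq:G}. For $\mu\geq0$ the following evaluation also
appears in \cite{CP}.

\begin{lem}\label{lem:G}
We have $G(\eps)=(2\pi)^{-1/2}+O(1\wedge\eps^2)$ for $\eps>0$.
\end{lem}

\begin{proof}
As $G$ is bounded, we may assume $\eps\leq1$. Let
$b_n=\pi(n+\mu/2-1/4)\approx n$. By \eqref{eq:zeros} and the bound
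$|\psi'(v)|\lesssim ve^{-v}$ for $v>0$, there is $c>0$ such that
$$|\psi(\eps j_n)-\psi(\eps b_n)|
\lesssim\frac\eps n\cdot\eps n\,e^{-c\eps n}=\eps^2e^{-c\eps n}.$$
So replacing $j_n$ by $b_n$ changes $G(\eps)$ by $O(\eps^2)$. Since $\psi''$ is
integrable on $\R$, the midpoint rule with step $\pi\eps$ gives
$$\eps\sum_{n=1}^\infty\psi(\eps b_n)
=\frac1\pi\int_{\eps(b_1-\pi/2)}^\infty\psi(v)\,dv+O(\eps^2).$$
Moving the lower limit to $0$ costs $O(\eps^3)$, and
$\int_0^\infty\psi(v)\,dv=\sqrt{\pi/2}$.
\end{proof}

Formula \eqref{eq:as1} below improves the error $O(t/(1-x))$ of
\cite[Theorem 4.1]{S} to $O(t)$, so that no separate comparison with Brownian
motion is needed near $x=1$. For the exit through zero we borrow from
\cite{MSZ,S} the idea of comparing the points $x$ and $2-x$. We keep the
notation $t_0$ and $h$ from Section 3.

\begin{thm}\label{thm:as}
For $\mu>-1$, $x\in[0,1)$ and $t\leq1$,
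\begin{equation}\label{eq:as1}
q_1^{(\mu)}(t,x)=2\,\frac{1-x}t\,p(t,x,1)\,\big(1+O(t)\big).
\end{equation}
For $\mu>0$, $x\in(0,1)$ and $t\leq t_0$,
$$q_{0,1}^{(-\mu)}(t,x,0)=2\mu x^{2\mu}p(t,x,0)\,\big(1-H(t,x)\big),$$
where
\begin{align}
H(t,x)&\approx(x+t)^{-\mu-1/2}e^{-2(1-x)/t},\label{eq:H1}\\
H(t,x)&=\exp\Big(-\frac{2(1-x)}t+O(1-x)\Big)\qquad\text{if }x\geq1/2.
\label{eq:H2}
\end{align}
\end{thm}

\begin{proof}
Let $D(u)=k(u,x)-2(1-x)p(u,1,1)$. By Theorem \ref{thm:conv},
$$t\,q(t,x)-2(1-x)\,p(t,x,1)=\int_0^tq(s,x)\,D(t-s)\,ds,$$
and \eqref{eq:as1} says that this integral is $O\big(t(1-x)p(t,x,1)\big)$. For
$u\leq1$, \eqref{eq:I} gives $2p(u,1,1)=(2\pi u)^{-1/2}(1+O(u))$. Together with
\eqref{eq:G} and Lemma \ref{lem:G}, this yields
$$|D(u)|\lesssim\frac1{\sqrt u}\int_x^1\Big(1\wedge\frac u{y^2}\Big)\,dy.$$
If $x\geq1/2$, then $|D(u)|\lesssim(1-x)\sqrt u\lesssim t(1-x)p(u,1,1)$ for
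$u\leq t$, and we conclude by \eqref{eq:B}. If $x<1/2$, we use
$|D(u)|\lesssim1$. In this case \eqref{eq:main1} gives, with
$N=3/2+|\mu+1/2|$,
$$q(s,x)\lesssim q(t,x)\,(t/s)^Ne^{-(1/s-1/t)/8},\qquad s\leq t.$$
Substitute $v=1/s-1/t$, so that $t/s\leq1+v$ and $|ds|\leq t^2dv$. By
\eqref{eq:kendall},
$$\int_0^tq(s,x)\,ds\lesssim t^2q(t,x)\int_0^\infty(1+v)^Ne^{-v/8}\,dv
\lesssim t(1-x)\,p(t,x,1).$$
This proves \eqref{eq:as1}.

Now let $\mu>0$ and write $q_x=q(\cdot,x)$. By \eqref{eq:hunt} and
\eqref{eq:exit0}, $H(t,x)=q_x*h(t)/p(t,x,0)$. Three applications of
\eqref{eq:B} give
\begin{gather*}
q_x*h=q_x*q_0*p(\cdot,1,1)=q_0*p(\cdot,x,1),\\
e^{-2(1-x)/t}p(t,x,0)=p(t,0,2-x)=\big(q_0*p(\cdot,1,2-x)\big)(t).
\end{gather*}
Hence $e^{2(1-x)/t}H(t,x)$ lies between the infimum and the supremum over
$u\in(0,t)$ of
$$\rho(u)=\frac{p(u,x,1)}{p(u,1,2-x)}=\frac{\Psi(x/u)}{\Psi((2-x)/u)},
\qquad\text{where }\Psi(z)=e^{-z}\Phi(z).$$
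From $(z^{-\mu}I_\mu)'=z^{-\mu}I_{\mu+1}$ and \eqref{eq:I} we get
$(\log\Psi)'(z)=I_{\mu+1}(z)/I_\mu(z)-1=O(1/z)$ for all $z>0$. Thus
$|\log\rho(u)|\lesssim\log\frac{2-x}x$, which proves \eqref{eq:H2}.

By \eqref{eq:p} we also have $\rho(u)\approx(x+u)^{-\mu-1/2}$. This gives the
lower bound in \eqref{eq:H1}, and the upper bound for $x\geq t$. Finally,
$H(t,x)=\E^x[h(t-T_1)]/p(t,x,0)$ is nondecreasing in $x$. Indeed, $T_1$
decreases stochastically as $x$ grows, $h$ is nondecreasing on $(-\infty,t_0]$,
and $p(t,x,0)$ decreases in $x$. So for $x<t$,
\begin{equation*}
H(t,x)\leq H(t,t)\lesssim t^{-\mu-1/2}e^{-2/t}
\lesssim(x+t)^{-\mu-1/2}e^{-2(1-x)/t}.\qedhere
\end{equation*}
\end{proof}

It remains to insert the formula for $p$.

\begin{thm}\label{thm:explicit}
For $\mu>-1$, $x\in[0,1)$ and $t\leq1$,
\begin{align}
q_1^{(\mu)}(t,x)&=\frac{1-x}{\sqrt{2\pi t^3}}\,
\frac{e^{-(1-x)^2/2t}}{x^{\mu+1/2}}\Big(1+O\Big(\frac tx\Big)\Big),
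&&t\leq x,\label{eq:e1}\\
q_1^{(\mu)}(t,x)&=\frac{(1-x)\,e^{-(1+x^2)/2t}}{2^\mu\Gamma(\mu+1)\,t^{\mu+2}}
\Big(1+O\Big(t+\frac{x^2}{t^2}\Big)\Big),&&x\leq t.\label{eq:e2}
\end{align}
For $\mu>0$, $x\in(0,1)$ and $t\leq t_0$,
\begin{align}
q_{0,1}^{(-\mu)}(t,x,0)&=\frac{2x^{2\mu}e^{-x^2/2t}}{\Gamma(\mu)(2t)^{\mu+1}}
\Big(1+O\Big(\frac{e^{-2(1-x)/t}}{(x+t)^{\mu+1/2}}\Big)\Big),\label{eq:e3}\\
q_{0,1}^{(-\mu)}(t,x,0)&=
\frac{8(1-x)x^{2\mu}e^{-x^2/2t}}{\Gamma(\mu)(2t)^{\mu+2}}
\Big(1+O\Big(t+\frac{1-x}t\Big)\Big),\qquad1-x\leq t.\label{eq:e4}
\end{align}
\end{thm}

\begin{proof}
Combine \eqref{eq:as1} with \eqref{eq:p}. Then \eqref{eq:I} gives
\eqref{eq:e1}, and $\Phi(z)=1+O(z^2)$ on $[0,1]$ gives \eqref{eq:e2}. Formula
\eqref{eq:e3} follows from \eqref{eq:H1}. If $1-x\leq t\leq t_0$, then $x>1/2$,
and \eqref{eq:H2} says that $H=e^{-w}$ with $w=\frac{2(1-x)}t(1+O(t))$. Since
$1-e^{-w}=w+O(w^2)$ for bounded $w$, we obtain \eqref{eq:e4}.
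\end{proof}

\begin{rem*}
By \eqref{eq:exit1}, multiplying \eqref{eq:e1} and \eqref{eq:e2} by $x^{2\mu}$
gives the asymptotics of $q_{0,1}^{(-\mu)}(t,x,1)$. Theorem \ref{thm:explicit}
differs from Theorem 4.2 of the arXiv version of \cite{S} in two places. First,
\eqref{eq:e2} is misprinted there, with $t^{\mu+1}$ for $t^{\mu+2}$ and
$(1-x)^2$ for $1+x^2$. Second, the error in \eqref{eq:e3} is stated there
without the factor $(x+t)^{-\mu-1/2}$. The two forms agree for $x$ bounded away
from zero, and the lower bound in \eqref{eq:H1} shows that the factor cannot be
dropped in general.
\end{rem*}

\end{document}
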